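\documentclass[12pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\one}{\mathbf 1}
\newcommand{\V}{\mathbb V}
\newcommand{\RV}{\mathbb{RV}}
\newcommand{\Loss}{\mathbb L}
\newcommand{\E}{\mathbb E}
\newcommand{\op}{o_{\rm p}}
\newcommand{\Op}{O_{\rm p}}
\newcommand{\pto}{\stackrel{\rm p}{\to}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}
\title{The Price of Zero Variance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

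\begin{abstract}
\noindent
Chang, Ding, Shi and Zhang (2026) proved that a portfolio of $N$ assets with zero variance on $T\ll N$ observations attains the oracle out-of-sample variance when the factor strength dominates $(N/T)^2$. We construct a portfolio that needs the strength only to dominate $N/T$. For strong factors, this removes the requirement $T\gg\sqrt N$. Both thresholds are sharp: below $(N/T)^2$ no zero variance portfolio is optimal, and below $N/T$ no data-driven portfolio is. In between, every optimal portfolio must look far riskier in sample than it really is. These results follow from a closed form for the best trade-off between in-sample and out-of-sample variance. It bounds all rules from below, for arbitrary loadings. Feasible portfolios attain it exactly outside one critical scale of factor strength, and up to a bounded factor at that scale, without Gaussian errors.
\end{abstract}

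\noindent Keywords: Factor Model, Interpolation, Minimax Bound, Minimum Variance Portfolio, Weak Factors

\section{Introduction}

A short estimation window lets a portfolio follow a changing market, but it leaves the investor with fewer observations than assets. She can then find weights whose return is exactly zero on every day of the sample. The theory of benign overfitting shows that such a perfect fit need not generalize badly \citep{BLLT,HMRT,CM}. This paper determines what a perfect fit costs in the minimum variance portfolio (MVP) problem, and how much is gained by giving it up.

\subsection{ZVP and Its Range}

Let the $N\times T$ matrix of returns follow the approximate factor model
\[
R=BF+\Omega^{1/2}Z,\qquad \Sigma=BB^\top+\Omega,
\]
with $r$ latent factors. Write $S=RR^\top/T$ and $\gamma=N/T$. A portfolio is a vector in $\Delta_N=\{\omega:\one^\top\omega=1\}$. Its out-of-sample (OOS) variance is $\V(\omega)=\omega^\top\Sigma\omega$, and its in-sample variance is $\wh\V(\omega)=\omega^\top S\omega$. The oracle variance is $\V^*=(\one^\top\Sigma^{-1}\one)^{-1}$. We call an estimated portfolio \emph{optimal} if $\RV(\omega)=\V(\omega)/\V^*\pto1$.

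Given an estimator $\wh\Omega$, \citet{CDSZ}, henceforth CDSZ, propose the refined zero variance portfolio (ZVP2)
\[
\wt\omega=\arg\min\{\omega^\top\wh\Omega\omega:\ \omega\in\Delta_N,\ \wh\V(\omega)=0\}.
\]
Let $\lambda_{B,1}\ge\dots\ge\lambda_{B,r}$ be the eigenvalues of $B^\top B$. Let $P_B^\perp$ project on the orthogonal complement of $\spn(B)$, and define the effective factor strength
\[
\lambda_\circ=\lambda_{B,r}\,\|P_B^\perp\one\|^2/N .
\]
Theorem 2 of CDSZ establishes the optimality of ZVP2 when
\begin{equation}\label{old}
\lambda_\circ\gg (N/T)^2 .
\end{equation}
It also assumes $N/T\to\infty$, Gaussian $Z$, factors of comparable strength, and a consistent $\wh\Omega$ that is independent of $S$. Even for the strongest factors, $\lambda_\circ\asymp N$, condition \eqref{old} demands $T\gg\sqrt N$. One month of daily returns on 500 stocks has $T\approx\sqrt N$.

\subsection{Going Beyond ZVP}

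The intuition for \eqref{old} is an errors-in-variables effect. Take one factor of strength $\lambda$ and $\Omega=I$. Even if the factor is observed, the estimated loading vector has an error of squared length about $\gamma$. A hedge built from this estimate removes factor exposure in proportion to $\lambda$ out of sample, but in proportion to $\lambda+\gamma$ in sample. Setting the in-sample exposure to zero therefore leaves a fraction of about $\gamma/\lambda$ unhedged. This adds a term of order $\gamma^2/\lambda$ to $\RV$.

The remedy is to hedge more than the training sample recommends. Our \emph{hold-out hedged portfolio} (HHP) uses nearly all observations to build a few funds, and the remaining ones to decide how much of each fund to hold. It is optimal as soon as
\begin{equation}\label{new}
\lambda_\circ\gg N/T .
\end{equation}

\subsection{Contributions and Outline}

We study the loss
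\[
\Loss_\theta(\omega)=\V(\omega)+\theta\,\wh\V(\omega),\qquad \theta\in[0,\infty],
\]
with $\infty\cdot0=0$. The MVP problem is $\theta=0$, and $\theta=\infty$ imposes zero variance. We make three contributions.

First, we give an explicit $\Psi(\theta)$ that no data-driven portfolio can beat (Theorem \ref{lower}). Second, we show that ZVP2 attains $\Psi(\infty)$ for all loadings (Theorem \ref{zvp}), and that HHP attains $\Psi(\theta)$ for bounded $\theta$ unless a factor has strength of exact order $\sqrt{N/T}$ (Theorem \ref{hhp}). Third, we obtain necessary and sufficient conditions for optimality, with no exception for that scale. In particular, \eqref{new} cannot be improved by any portfolio, and \eqref{old} cannot be improved by any zero variance portfolio (Corollary \ref{sharp}).

Several earlier ideas are related to ours. \citet{DLZ} obtain ratio consistency of the MVP with $\ell_1$ constraints. The bias of hedges based on sample eigenvectors was identified by \citet{GPS}. \citet{GS} correct it for several factors within the span of $\one$ and the leading eigenvectors, which is also the space behind our funds. They take $T$ fixed and factors of strength $N$, and leave convergence rates open. In regression, the same attenuation motivates negative ridge penalties \citep{KLS} and corrected principal component regression \citep{Zhao}. The ratio $N/(T\lambda)$ appears in the upper bounds of \citet{BSW} on additive excess risk.

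Trading training error against test error under a prior follows \citet{CDK} and \citet{CB}. Closest in spirit, \citet{RS} show in a stylized single-spike regression that good predictors in the span of the training data may have to fit those data badly. Our results cover all rules and several latent factors of arbitrary strengths, and give the exact constant along the trade-off.

Section \ref{theory} presents the results and Section \ref{conc} concludes. All proofs are in the Appendix.

\section{Theory}\label{theory}

We write $\|\cdot\|$ for the Euclidean and spectral norms, and $\|\cdot\|_F$ for the Frobenius norm. The projector on the column space of $A$ is $P_A$, and $P^\perp=I-P$. Limits are taken as $T\to\infty$ with $r$ fixed. The quantities $N$, $B$, $\Omega$ and $\theta$ are non-random and may depend on $T$.

\begin{assumption}\label{A1}
(i) The entries of $Z$ are i.i.d.\ from a fixed law with mean zero, variance one and a finite moment of some order above four. Also $\|\Omega\|+\|\Omega^{-1}\|=O(1)$.
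(ii) $F=(f_1,\dots,f_T)$ is independent of $Z$, and $\E f_tf_t^\top=I_r$. The average of $f_tf_t^\top$ over any non-random window of diverging length tends to $I_r$ in probability.
(iii) $\liminf\gamma>0$.
\end{assumption}

Part (ii) holds for normalized stationary ergodic factors. Nothing is assumed about $B$, and $N$ may grow arbitrarily fast. Throughout, \emph{either $\theta$ is bounded or $\liminf\gamma>1$}.

\subsection{The Variance Frontier}

Define
\[
v_0=(\one^\top\Omega^{-1}\one)^{-1},\quad e=\sqrt{v_0}\,\Omega^{-1/2}\one,\quad C=\Omega^{-1/2}B,\quad a=C^\top e,\quad L=C-ea^\top .
\]
Then $\|e\|=1$ and $L^\top e=0$. After rotating the factors, $M=L^\top L=\diag(\mu_1,\dots,\mu_r)$. Here $a_j$ measures the exposure to factor $j$ of the portfolio proportional to $\Omega^{-1}\one$. The number $\mu_j$ measures the dispersion of the loadings, which is what makes hedging possible. The oracle variance is
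\begin{equation}\label{oracle}
\V^*=v_0\Big\{1+\sum_j\frac{a_j^2}{1+\mu_j}\Big\}.
\end{equation}

Let $k=k_\theta\ge1$ be the unique solution of $1-1/k=\theta/(k+\theta\gamma)$, and put
\[
q_\theta(\mu,c)=k(\mu+\gamma)c^2+(1-\mu c)^2+\theta\{1-(\mu+\gamma)c\}^2 .
\]
The three terms are the idiosyncratic cost of a hedge of size $c$, the true exposure it leaves, and the in-sample exposure it leaves. The minimum over $c$ is
\begin{equation}\label{psi}
\psi_\theta(\mu)=\frac{(1+\theta)k(\mu+\gamma)+\theta\gamma^2}{k(\mu+\gamma)+\mu^2+\theta(\mu+\gamma)^2}.
\end{equation}
The \emph{variance frontier} is
\[
\Psi(\theta)=v_0\Big\{k_\theta+\sum_j a_j^2\,\psi_\theta(\mu_j)\Big\}.
\]
Values at $\theta=\infty$ are defined as limits, so $k_\infty=\gamma/(\gamma-1)$. The two endpoints are
\begin{align}
\Psi(0)&=\V^*+v_0\sum_j\frac{a_j^2}{1+\mu_j}\cdot\frac{\mu_j\gamma}{\mu_j^2+\mu_j+\gamma},\label{P0}\\
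\Psi(\infty)&=\frac{\gamma}{\gamma-1}\Big\{\V^*+v_0\sum_j\frac{a_j^2}{1+\mu_j}\cdot\frac{\mu_j(\gamma-1)^2}{(\mu_j+\gamma)^2}\Big\}.\label{Pinf}
\end{align}

A lower bound must exclude rules that simply guess the loadings. Let $O$ be uniformly distributed on the orthogonal matrices with $Oe=e$, and set $B_O=\Omega^{1/2}O\Omega^{-1/2}B$. All these loadings share the same $a$, $M$, $\V^*$ and $\Psi$. Their factor strengths agree up to bounded factors.

\begin{thm}\label{lower}
Let Assumption \ref{A1} hold with Gaussian $Z$. Generate the returns with loadings $B_O$, where $O$ is independent of $(F,Z)$. Let $\omega\in\Delta_N$ be any measurable function of $(R,F,\Omega,B)$. Then for every $\eta>0$,
\[
\mathbb P\{\Loss_\theta(\omega)<(1-\eta)\Psi(\theta)\}\to0 .
\]
\end{thm}

The rule may know $\Omega$ and observe the factors. Since the probability is an average over $O$, each rule obeys the same bound along some non-random sequence of loadings $B_O$. Thus $\Psi$ is a minimax lower bound.

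\subsection{Out-of-Sample Variance of ZVP2}

To attain the frontier we need a symmetric estimator $\wh\Omega$. Put
\[
\eps=\|\wh\Omega-\Omega\|,\qquad \rho_\theta=1+\max_j\mu_j\psi_\theta(\mu_j).
\]

\begin{assumption}\label{A2}
(i) $\eps^2\rho_\theta\pto0$. (ii) Either $\wh\Omega$ is independent of $(F,Z)$, or $\eps^2\gamma\min(\theta,1)\pto0$.
\end{assumption}

This holds trivially if $\Omega$ is known. We have $\rho_0=O(1)$ under \eqref{new} and $\rho_\theta=O(1)$ under \eqref{old}, so in those cases part (i) is plain consistency. Part (ii) is void at $\theta=0$.

\begin{thm}\label{zvp}
Let $\liminf\gamma>1$, and let Assumptions \ref{A1} and \ref{A2} hold with $\theta=\infty$. Then ZVP2 exists with probability tending to one, and $\V(\wt\omega)/\Psi(\infty)\pto1$.
\end{thm}

By Theorem \ref{lower}, ZVP2 is therefore the best zero variance rule, whatever the loadings. Its failure outside \eqref{old} is caused by interpolation itself.

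Theorem \ref{zvp} contains Theorem 2(i) and (iii) of CDSZ. Their conditions give $\Psi(\infty)/\V^*\to1$. Moreover, $\wt\omega$ is a function of $(\wh\Omega,S)$, so an $\wh\Omega$ independent of $S$ may be replaced by a copy independent of $(F,Z)$. With $\Omega$ known, ZVP2 can be written as a ridgeless regression, and \eqref{Pinf} is the expression that the risk formulas of \citet{HMRT} and \citet{CM} suggest.

\begin{remark}
CDSZ observe in simulations that the relative risk rises again when $N$ is very large. Formula \eqref{Pinf} accounts for this. With $\Sigma$ fixed and $\mu_j\gg\gamma$, it makes $\{(1-1/\gamma)\RV-1\}/(\gamma-1)^2$ nearly free of $T$. In their Table 1, $\Omega$ is spherical, so their ZVP1 is ZVP2 with known $\Omega$. The mean relative risks reported for $N=1000$ and $T=22,44,63$ give the values $0.00167$, $0.00166$ and $0.00164$.
\end{remark}

\subsection{HHP}

Fix an upper bound $\bar r\ge r$ and a hold-out size $h\to\infty$ with $h=o(T)$. HHP is computed in three steps.

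\begin{description}
\item[Step 1.] Let $S_1$ and $S_2$ be the sample covariance matrices of the first $n=T-h$ and the last $h$ observations. Obtain $\wh\Omega$ without the hold-out sample. Formally, the last $h$ columns of $Z$ are independent of $\wh\Omega$, $F$ and the other columns, jointly.
\item[Step 2.] Let $\xi_1,\dots,\xi_{\bar r}$ be the leading eigenvectors of $S_1$. Form the space of funds
\[
\mathcal W=(\wh\Omega+\theta S_1)^{-1}\spn(\one,\xi_1,\dots,\xi_{\bar r}).
\]
\item[Step 3.] Let $\check\omega_\theta$ minimize $\omega^\top(S_2+\theta S_1)\omega$ over $\mathcal W\cap\Delta_N$.
\end{description}

At $\theta=0$, Step 3 is the classical plug-in MVP for $\bar r+1$ funds. No factor strength has to be estimated.

\begin{thm}\label{hhp}
Let $\theta$ be bounded, and let Assumptions \ref{A1} and \ref{A2} hold.
\begin{enumerate}
\item For every $B$, $\Loss_\theta(\check\omega_\theta)=\Op(\Psi(\theta))$.
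\item Suppose that $\lambda_{B,r}\gg\sqrt\gamma$, or that each $\mu_j/\sqrt\gamma$ tends to $0$ or to $\infty$. Then
\[
\Loss_\theta(\check\omega_\theta)\le\{1+\op(1)\}\Psi(\theta).
\]
\item Let $\theta=0$. Whenever $\Psi(0)/\V^*\to1$, we have $\RV(\check\omega_0)\pto1$. In particular, this holds under \eqref{new} for any $\wh\Omega$ with $\eps\pto0$.
\end{enumerate}
\end{thm}

Part (iii) is the direct improvement on CDSZ. It replaces \eqref{old} by \eqref{new}, and it drops Gaussianity, comparable strengths and $N/T\to\infty$. It also lets $\wh\Omega$ depend arbitrarily on the first $n$ observations. Together with Theorem \ref{lower}, it shows that for arbitrary loadings \emph{optimality is achievable if and only if $\Psi(0)/\V^*\to1$}, given an $\wh\Omega$ as in Assumption \ref{A2}. Part (ii) identifies the best variance when the oracle is out of reach.

The scale $\mu_j\asymp\sqrt\gamma$ left out of part (ii) is the detection boundary of principal component analysis. Some exclusion is needed, because at that scale a latent factor can be less useful than an observed one.

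\begin{prop}\label{window}
In the setting of Theorem \ref{lower}, let $r=1$, $N=T$, $\Omega=I$ and $a_1=\mu_1=1$, with $f_t$ i.i.d.\ standard normal. Then $\Psi(0)=\frac53v_0$, but every $\omega\in\Delta_N$ computed from $R$ alone has $\V(\omega)\ge\{\frac{29}{17}-\op(1)\}v_0$.
\end{prop}

It remains to check that $\Omega$ can be estimated in the new range. The results on POET \citep{FLM} invoked by CDSZ need strength $N^\delta$ with $\delta>1/2$. The next bound has no such restriction; see \citet{CY} for related work on weak factors. Let $m_N$ be the largest number of nonzero entries in a row of $\Omega$.

\begin{prop}\label{poet}
Let Assumption \ref{A1} hold with sub-Gaussian $Z$. Suppose $\log N=o(T)$, $\lambda_{B,r}\gg\sqrt\gamma$ and $\max_i(P_B)_{ii}=O(\log N/\sqrt{NT})$. Obtain $\wh\Omega$ by removing the top $r$ principal components from $S_1$ and hard thresholding the off-diagonal entries at a level
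\[
\tau\gg\sqrt{(\log N)/T}+\sqrt\gamma/\lambda_{B,r}.
\]
Then $\eps=\Op(m_N\tau)$.
\end{prop}

For such loadings and bounded $m_N$, HHP is thus optimal from a single sample whenever \eqref{new} holds and $T\gg\log N$. If $\lambda_\circ\asymp N$, it suffices that $T\gg m_N^2\log N$.

\subsection{Sharp Thresholds}

We now specialize to factors of comparable strength, as in CDSZ. Statements about all rules refer to the experiment of Theorem \ref{lower}.

\begin{cor}\label{sharp}
Let Assumption \ref{A1} hold, with $\liminf\gamma>1$ and $\lambda_{B,1}\asymp\lambda_{B,r}\asymp\lambda\to\infty$. Suppose the angle between $e$ and $\spn(C)$ stays away from $0$ and $\pi/2$. Then
\begin{equation}\label{orders}
\frac{\Psi(0)}{\V^*}-1\asymp\frac{\lambda\gamma}{\lambda^2+\gamma},\qquad
\frac{\Psi(\infty)}{\V^*}-1\asymp\frac1\gamma+\frac{\lambda\gamma^2}{(\lambda+\gamma)^2}.
\end{equation}
Consequently:
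\begin{enumerate}
\item An optimal rule exists if and only if $\lambda\gg N/T$.
\item An optimal zero variance rule exists if and only if $N/T\to\infty$ and $\lambda\gg(N/T)^2$.
\item If $N/T\ll\lambda\ll(N/T)^2$, then $\Psi(\infty)/\V^*\to\infty$, and every optimal rule satisfies $\wh\V(\omega)\ge\{1-\op(1)\}\Psi(\infty)$.
\end{enumerate}
\end{cor}

In case (iii), which includes strong factors with $T\ll\sqrt N$, the relative variance of ZVP2 diverges while that of HHP tends to one. To be optimal, a portfolio must display in sample at least the variance that ZVP2 suffers out of sample.

\section{Conclusion}\label{conc}

Zero in-sample variance is harmless when $N\gg T$ and the factor strength dominates $(N/T)^2$. Below that level it forces the investor to under-hedge, and no other interpolating rule does better than ZVP2. Sizing the hedge on a small hold-out sample restores optimality down to $N/T$, which is the limit for any method. We have not determined the exact constant for latent factors at the scale $\mu_j\asymp\sqrt{N/T}$. There our results give the order of the best loss and the criterion for optimality.

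\appendix
\section{Proofs}

\subsection{Preliminaries}

Since all claims hold in probability, we may pass to subsequences along which $\gamma$, $\theta$ and finitely many other non-random ratios converge in $[0,\infty]$. We work on the event $\wh\Omega\succ0$, whose probability tends to one.

Let $n=T$, or $n=T-h$ when HHP is concerned. Let $F_1$ and $Z_1$ hold the first $n$ columns of $F$ and $Z$. Put
\[
U=F_1^\top/\sqrt n,\qquad G=Z_1/\sqrt n,\qquad X=CU^\top+G,\qquad A=\Omega^{-1/2}\wh\Omega\,\Omega^{-1/2}.
\]
Then $U^\top U\pto I_r$ and $\|A-I\|=O(\eps)$. For $x=\Omega^{1/2}\omega/\sqrt{v_0}$,
\[
\one^\top\omega=e^\top x,\qquad \V(\omega)=v_0(\|x\|^2+\|C^\top x\|^2),
\]
and the sample variance over the first $n$ observations is $v_0\|X^\top x\|^2$. Minimizing $\V$ over $x=e+z$ with $z\perp e$ gives \eqref{oracle}. Define
\[
\ell(x)=\|x\|^2+\|C^\top x\|^2+\theta\|X^\top x\|^2 .
\]

The equation for $k$ gives $k\le1+\theta$, and $k\le k_\infty$ if $\gamma>1$. Hence $k\asymp1$. Evaluating $q_\theta$ at $c=1/(\mu+\gamma)$ gives
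\begin{equation}\label{psibound}
\psi_\theta(\mu)\le \frac{k}{\mu+\gamma}+\frac{\gamma^2}{(\mu+\gamma)^2}.
\end{equation}
So $\rho_\theta=O(\gamma)$, and $\psi_\theta\le\psi_\infty$ if $\gamma>1$. If $\liminf\gamma>1$, then $1/k-1/k_\infty=O(1/\theta)$, and \eqref{psi} yields, uniformly in $B$,
\begin{equation}\label{cont}
\{1-O(1/\theta)\}\Psi(\infty)\le\Psi(\theta)\le\Psi(\infty).
\end{equation}

Let $\vartheta$ be the angle between $e$ and $\spn(C)$. Then $\|Lc\|\ge\|Cc\|\sin\vartheta$ for all $c$. Since $\Omega$ is well conditioned, $\sin\vartheta\asymp\|P_B^\perp\one\|/\sqrt N$. Therefore $\lambda_\circ=O(\min_j\mu_j)$. By \eqref{psi} and \eqref{P0},
\begin{equation}\label{suff}
\text{condition \eqref{new} implies }\ \Psi(0)/\V^*\to1\ \text{ and }\ \rho_0=O(1).
\end{equation}
Likewise, by \eqref{Pinf} and \eqref{psibound}, condition \eqref{old} implies $\rho_\theta=O(1)$ and, if $\liminf\gamma>1$, $\Psi(\infty)/\V^*=k_\infty+o(1)$.

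We use three published results, all valid under Assumption \ref{A1}(i).
\begin{description}
\item[(R1)] For a non-random $m\times N$ matrix $D$, $\E\|DZ_1\|\le c_0\|D\|(\sqrt m+\sqrt n)$, where $c_0$ depends only on the law of the entries \citep[Theorem 1.1]{Ver}.
\item[(R2)] If $N/n\to\gamma_0\in(1,\infty)$, the smallest eigenvalue of $G^\top G$ tends to $(\sqrt{\gamma_0}-1)^2$ in probability \citep{BY}.
\item[(R3)] If $N/n\to\gamma_0\in(0,\infty)$, the spectral measure of $GG^\top$ at any non-random unit vectors converges weakly, in probability, to the Marchenko--Pastur law with ratio $\gamma_0$ \citep[Theorem 1]{BMP}.
\end{description}

\begin{lem}\label{pca}
(a) For a non-random symmetric $D$ with $\|D\|=O(1)$,
\[
\|G^\top DG-n^{-1}\tr(D)I_n\|=\Op(\sqrt\gamma).
\]
(b) Let $\wh P$ project on the top $\bar r\ge r$ right singular vectors of $Y=\Omega^{1/2}X$. Then $\|BU^\top\wh P^\perp\|=\Op(\gamma^{1/4})$. The columns $U_j$ of $U$ satisfy
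\[
\max(\mu_j,\lambda_{B,r})\,\|\wh P^\perp U_j\|^2=\Op(\sqrt\gamma).
\]
\end{lem}

\begin{proof}
(a) Each of the $n$ diagonal entries has mean zero and variance $O(N/n^2)$, so the largest is $\Op(\sqrt\gamma)$. Let $\mathcal I$ be a uniformly random subset of $\{1,\dots,n\}$, with coordinate projector $P_{\mathcal I}$. The off-diagonal part equals $4\,\E_{\mathcal I}[P_{\mathcal I}G^\top DGP_{\mathcal I^c}]$. Apply (R1) conditionally on the columns in $\mathcal I$, and then to those columns. The expected norm is $O\{n^{-1}\sqrt n(\sqrt N+\sqrt n)\}=O(\sqrt\gamma)$.

(b) Write $Y=BU^\top+E$ with $E=\Omega^{1/2}G$. Let $\varsigma=\tr(\Omega)/n$ and $d=\|E^\top E-\varsigma I\|=\Op(\sqrt\gamma)$. Take a unit vector $v$ with $\wh Pv=0$, and put $t=\|BU^\top v\|$. Since $BU^\top$ has rank at most $\bar r$, Weyl's inequality gives $\|Yv\|^2\le\|E\|^2\le\varsigma+d$. Expanding the square gives
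\[
\|Yv\|^2\ge t^2-2t\|P_BE\|+\varsigma-d .
\]
Hence $t\le2\|P_BE\|+\sqrt{2d}$. As $\E\|P_BE\|_F^2=O(1)$, the first claim follows. For the second, use $\lambda_{B,r}\|U^\top v\|^2\le t^2$ and $\sum_j\mu_j(U_j^\top v)^2=\|LU^\top v\|^2\le\|\Omega^{-1}\|t^2$.
\end{proof}

For $\theta<\infty$, put
\[
b=k+\theta\gamma,\qquad Q=(A+\theta GG^\top)^{-1},\qquad \wt Q=(I_n+\theta G^\top A^{-1}G)^{-1}.
\]
Then $QG=A^{-1}G\wt Q$ and $\wt Q=I-\theta G^\top QG$. Let $\eps'=0$ if $\wh\Omega$ is independent of $(F,Z)$, and $\eps'=\eps$ otherwise.

\begin{lem}\label{res}
Let $\eps\pto0$, and let $\Pi$ be a non-random projector of bounded rank. Then:
\begin{itemize}
\item[(a)] $b\|\wt Q\|=\Op(1)$ and $b\|G^\top QG\|=\Op(\gamma)$;
\item[(b)] $bU^\top\wt QU=kI+\op(1)$ and $bU^\top G^\top QGU=\gamma\{I+\op(1)\}$;
\item[(c)] $\|\Pi Q\Pi-\Pi/k\|=\op(\gamma^{-1/2})+\Op(\eps)$;
\item[(d)] $b\|\Pi QG\|=\Op(1+\eps'\sqrt\gamma)$ and $b\|\Pi QGU\|=\op(1)+\Op(\eps'\sqrt\gamma)$.
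\end{itemize}
\end{lem}

\begin{proof}
Let $Q_0$ and $\wt Q_0$ be the matrices for $A=I$. Then $Q-Q_0=-Q(A-I)Q_0$ has norm $\Op(\eps)$.

\emph{Case $\gamma\to\infty$.} Here $1-1/k=\theta/b\le1/\gamma$. Lemma \ref{pca}(a) gives $G^\top A^{-1}G=\gamma\{I+\op(1)\}$, so $b\wt Q=I+\op(1)$ in spectral norm. This proves (a) and (b). For $D$ independent of $(F,Z)$, the conditional means of $\|DG\|_F^2$ and $\|DGU\|_F^2$ given $(D,F)$ are $\|D\|_F^2$ and $\|D\|_F^2\|U\|_F^2/n$. In the independent case, take $D=\Pi A^{-1}$. Otherwise take $D=\Pi$ and use $\|(A^{-1}-I)G\|=\Op(\eps\sqrt\gamma)$. This proves (d). Finally, $\Pi(I-Q_0)\Pi=\theta\,\Pi G\wt Q_0G^\top\Pi=\Op(1/\gamma)$, which proves (c).

\emph{Case $\gamma\to\gamma_0<\infty$.} Now $\|G\|=\Op(1)$. Part (a) is immediate if $\theta$ is bounded, and follows from (R2) otherwise. It gives $\|QG\|+\|Q_0G\|=\Op(1/b)$. So replacing $A$ by $I$ changes each quantity in (b)--(d) by $\Op(\eps)$, and we may take $A=I$.

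With $\phi=\theta/(1+\theta)$, we have $(1+\theta)\wt Q=\{(1-\phi)I+\phi G^\top G\}^{-1}$ and $Q=I-\phi G(1+\theta)\wt QG^\top$. Both are Lipschitz in $\phi$ with an $\Op(1)$ constant. This holds on compact subsets of $[0,1)$ and, by (R2), on $[0,1]$ if $\gamma_0>1$. The numbers $k$ and $b/(1+\theta)$ are continuous in $(\phi,\gamma)$ there. It therefore suffices to treat a fixed $\theta\in(0,\infty)$.

Condition on $F$, and let $u,v$ be non-random unit vectors. The Marchenko--Pastur integral of $(1+\theta t)^{-1}$ is the limit of $1/k$. Applying (R3) to $Z_1$ and to its transpose gives
\[
u^\top Qu=1/k+\op(1),\qquad v^\top\wt Qv=1-\gamma(1-1/k)+\op(1)=k/b+\op(1).
\]
Polarization and $\theta G^\top QG=I-\wt Q$ yield (b) and (c).

For (d), it remains to show that $\varphi=u^\top QGv\pto0$. Let $G_t$ be column $t$ of $G$. A subscript $-t$ means that this column is set to zero. With $d_t=(1+\theta G_t^\top Q_{-t}G_t)^{-1}\le1$, the Sherman--Morrison formula gives
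\[
\varphi=\sum_tv_td_t\,u^\top Q_{-t}G_t,\qquad
\varphi-\varphi_{-t}=d_t\,(u^\top Q_{-t}G_t)(v_t-\theta G_t^\top Q_{-t}G_{-t}v).
\]
Replacing $d_t$ by $(1+\theta\tr Q_{-t}/n)^{-1}$ makes each summand centered, and changes $d_t$ by $O(n^{-1/2})$ in $L^2$. Hence $|\E\varphi|=O(\sum_t|v_t|/n)\to0$. Since $\|Q_{-t}G_{-t}\|\le\theta^{-1/2}$, fourth moments give $\E(\varphi-\varphi_{-t})^2=O(v_t^2/n+n^{-2})$. By the Efron--Stein inequality, $\mathrm{Var}(\varphi)=O(1/n)$.
\end{proof}

\subsection{A Reference Portfolio}

Theorems \ref{zvp} and \ref{hhp} both rest on the next lemma. The portfolio it describes may depend on the unknown loadings.

\begin{lem}\label{core}
Let $\theta<\infty$, and let Assumptions \ref{A1} and \ref{A2} hold. Let $J\subset\{1,\dots,r\}$, and let $\wh P$ be any random projector with $\|\wh P^\perp U_j\|\pto0$ for $j\in J$. Suppose that $\theta\ge1$, or that $\mu_j=O(\sqrt\gamma)$ for all $j\notin J$. Put $K=\diag(\kappa_j)$, where $\kappa_j=\mu_j/(\mu_j+\gamma)$ for $j\in J$ and $\kappa_j=0$ otherwise. Let $x\ne0$ satisfy
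\begin{equation}\label{foc}
(A+\theta XX^\top+X\wh PUKC^\top)x\in\spn(e).
\end{equation}
Then
\[
\ell(x)=\{1+\op(1)\}(e^\top x)^2\Big(k+\sum_ja_j^2q_j\Big),
\]
where the non-random $q_j$ equal $\psi_\theta(\mu_j)$ for $j\in J$, and
\begin{equation}\label{qj}
1\le q_j/\psi_\theta(\mu_j)\le1+\min(\mu_j^2/\gamma,\,1/\theta)\qquad(j\notin J).
\end{equation}
\end{lem}

Such an $x$ always exists, because \eqref{foc} imposes only $N-1$ linear constraints. The conclusion implies that $e^\top x\neq0$ with probability tending to one.

\begin{proof}
Let $\Pi$ project on $\spn(e,L)$. Define
\begin{gather*}
p=C^\top x,\qquad w=\wh PUKp,\qquad g=\theta X^\top x+w,\qquad s=Ax+Gg,\\
c=(\theta I+K)p/b,\qquad c'=U^\top g/k,\qquad u=g-\theta G^\top x .
\end{gather*}
Equation \eqref{foc} says that $Ax+Xg\in\spn(e)$. Hence $s=k(\alpha e-Lc')$ for a scalar $\alpha$. Also $w=UKp+\zeta$ and $u=bUc+\zeta$, where $\zeta=-\wh P^\perp UKp$ and
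\begin{equation}\label{zeta}
\|\zeta\|=\op(1)\|Kp\|,\qquad \|Kp\|\le\min(\|p\|,\,b\|c\|).
\end{equation}
Solving the definitions of $s$ and $u$ for $x$ and $g$ gives
\begin{equation}\label{solve}
x=Q(s-Gu),\qquad g=\theta G^\top Qs+\wt Qu .
\end{equation}
Put $\bar\theta=\min(\theta,1)$ and $\Lambda=\gamma+\bar\theta\gamma^2$. If $\theta\le1$, then $\Lambda\asymp b\gamma$. If $\theta\ge1$, then $\Lambda\asymp\gamma^2$ and $b\asymp\theta\gamma$. We measure errors against
\[
\sigma^2=\|s\|^2+\|p\|^2+\Lambda\|c\|^2 .
\]

\emph{Step 1: two small remainders.} Let $\chi=\Pi x-s/k$ and $\nu=c-c'$. By \eqref{zeta}, \eqref{solve} and Lemma \ref{res},
\begin{align*}
\|\chi\|&\le\{\op(\gamma^{-1/2})+\Op(\eps)\}(\|s\|+\sqrt\gamma\|c\|),\\
\|\nu\|&\le\op(1)\|c\|+(\theta/b)\{\op(1)+\Op(\eps'\sqrt\gamma)\}\|s\| .
\end{align*}
We have $\rho_\theta=O(\gamma)$ and $\sqrt\Lambda\,\theta/b=O(\bar\theta^{1/2})$. Assumption \ref{A2} therefore gives
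\begin{equation}\label{small}
\sqrt{\rho_\theta}\,\|\chi\|+\sqrt\Lambda\,\|\nu\|=\op(\sigma).
\end{equation}

\emph{Step 2: reduction to $r$ dimensions.} From $\theta X^\top x=g-w$ and $X^\top x=Up+G^\top x$,
\begin{equation}\label{energy}
x^\top Ax+\theta\|X^\top x\|^2=s^\top x+k\,c'^\top p-w^\top X^\top x .
\end{equation}
By \eqref{small}, the first two terms equal $\|s\|^2/k+k\,c^\top p+\op(\sigma^2)$. For the third, write
\[
w^\top X^\top x=w^\top Up+w^\top G^\top Qs-w^\top G^\top QGu .
\]
By \eqref{zeta} and Lemma \ref{res},
\begin{align*}
w^\top Up&=(Kp)^\top p+\op(\sigma^2),\\
|w^\top G^\top Qs|&\le\{\op(1)+\Op(\eps\sqrt\gamma)\}\|c\|\|s\|=\op(\sigma^2),\\
w^\top G^\top QGu&=\gamma(Kp)^\top c+\op(\gamma\|Kp\|\|c\|).
\end{align*}
Here $\gamma\|Kp\|\|c\|=O(\sigma^2)$: use $\|Kp\|\le b\|c\|$ if $\theta\le1$, and $\|Kp\|\le\|p\|$ if $\theta\ge1$. Insert these estimates and the identity $Kp=kc-\theta(p-\gamma c)$ in \eqref{energy}. We obtain $x^\top Ax+\theta\|X^\top x\|^2+\|p\|^2=\Gamma+\op(\sigma^2)$, where
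\[
\Gamma=k\alpha^2+k\,c'^\top Mc'+k\gamma\|c\|^2+\|p\|^2+\theta\|p-\gamma c\|^2 .
\]
As $\bar\theta\gamma^2\|c\|^2\le2\|p\|^2+2\theta\|p-\gamma c\|^2$, we have $\sigma^2=O(\Gamma)$. Thus $\ell(x)=\{1+\op(1)\}\Gamma$.

\emph{Step 3: evaluating $\Gamma$.} We have $e^\top x=\alpha+e^\top\chi$ and $p=\wt a-Mc'$, where $\wt a=(e^\top x)a+L^\top\chi$. Let $\beta_j=\theta+\kappa_j$, so that $bc_j=\beta_jp_j$. Define
\[
c_j^*=\frac{\beta_j}{b+\beta_j\mu_j},\qquad c_j^0=c_j^*\wt a_j,\qquad p_j^0=\wt a_j-\mu_jc_j^0,\qquad q_j=q_\theta(\mu_j,c_j^*).
\]
Solving the scalar equations gives
\[
c_j-c_j^0=\frac{\beta_j\mu_j\nu_j}{b+\beta_j\mu_j},\qquad
c_j'-c_j^0=\frac{-b\nu_j}{b+\beta_j\mu_j},\qquad
p_j-p_j^0=\frac{b\mu_j\nu_j}{b+\beta_j\mu_j}.
\]
The first two differences are at most $|\nu_j|$ in size. The factor $b\mu_j/(b+\beta_j\mu_j)$ in the third is $O(\sqrt\Lambda)$, because it is at most:
\begin{itemize}
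\item $b/\theta=O(\gamma)$, if $\theta\ge1$;
\item $2b=O(\sqrt{b\gamma})$, if $\theta<1$, $j\in J$ and $\mu_j\ge\gamma$;
\item $b\mu_j/\{b+\mu_j^2/(2\gamma)\}\le\sqrt{b\gamma}$, if $\theta<1$, $j\in J$ and $\mu_j<\gamma$;
\item $\mu_j=O(\sqrt\gamma)$, if $\theta<1$ and $j\notin J$.
\end{itemize}
Next, $\mu_j(c_j'-c_j^0)^2=|p_j-p_j^0|\,|c_j'-c_j^0|$. Also
\[
\sqrt\theta\,|(p_j-p_j^0)-\gamma(c_j-c_j^0)|=O(\sqrt\Lambda\,|\nu_j|).
\]
For $\theta\le1$ this is the triangle inequality. For $\theta\ge1$ the left side equals $|p_j-p_j^0|$ times $\sqrt\theta\,|k-\gamma\kappa_j|/b=O(1)$.

By \eqref{small}, replacing $(\alpha,c',c,p)$ by $(e^\top x,c^0,c^0,p^0)$ changes the norm $\sqrt\Gamma$ by $\op(\sigma)$. That is,
\[
\sqrt\Gamma=\Big\{k(e^\top x)^2+\sum_jq_j\wt a_j^2\Big\}^{1/2}+\op(\sigma).
\]

\emph{Step 4: the constants.} Drop the index $j$, and put $m=\mu+\gamma$. The leading coefficient of $q_\theta(\mu,\cdot)$ is $D=km+\mu^2+\theta m^2$. For $j\in J$, $c^*=(\mu+\theta m)/D$ is its minimizer. For $j\notin J$, $c^*=\theta/(k+\theta m)$ minimizes $kmc^2+\theta(1-mc)^2$. The derivative of $q_\theta(\mu,\cdot)$ there is $-2\mu(1-\mu c^*)$, so
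\[
q_j-\psi_\theta(\mu)=\mu^2(1-\mu c^*)^2/D\le\mu^2q_j/D .
\]
Hence $q_j/\psi_\theta(\mu)\le1+\mu^2/(km+\theta m^2)$, which gives \eqref{qj}.

The hypotheses now imply $\max_j\mu_jq_j=O(\rho_\theta)$. Thus $\sum_jq_j(L^\top\chi)_j^2=O(\rho_\theta\|\chi\|^2)=\op(\sigma^2)$, and we may replace $\wt a$ by $(e^\top x)a$. Since $\sigma^2=O(\Gamma)$, the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{lower}}

It suffices to treat bounded $\theta$. Indeed, if $\theta\to\infty$, then eventually $\Loss_\theta\ge\Loss_{\theta_0}$ for any fixed $\theta_0$, and \eqref{cont} applies.

Take $n=T$, condition on $F$, and write $L$ for $OL$. With $\Phi=U^\top U$, set
\[
H=(I-ee^\top)GU\Phi^{-1},\quad \wh L=L+H,\quad \wh a=a+\Phi^{-1}U^\top G^\top e,\quad W=GP_U^\perp G^\top .
\]
The data are equivalent to $(\wh L,\wh a,GP_U^\perp)$. By Gaussianity, $(L,H)$, $\wh a$ and $GP_U^\perp$ are independent. Second moments give
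\begin{equation}\label{gram}
\wh a=a+\op(1),\qquad H^\top H=\gamma\{I+\op(1)\},\qquad L^\top H=M^{1/2}\Xi\ \text{ with }\ \|\Xi\|\pto0 .
\end{equation}
Let $x$ correspond to $\omega$. Put $p=a+L^\top x$ and $\wh p=\wh a+\wh L^\top x$. Splitting $X^\top x$ along $\spn(U)$ and its complement gives
\begin{equation}\label{split}
\ell(x)=x^\top(I+\theta W)x+\|p\|^2+\theta\,\wh p^\top\Phi\,\wh p .
\end{equation}
Decompose $x=y+z$, where $y=e-\wh Lc$ and $z\perp\spn(e,\wh L)$. By \eqref{gram},
\[
\|y\|^2=\{1+\op(1)\}\{1+c^\top(M+\gamma I)c\}.
\]
In particular, $\|M^{1/2}c\|+\sqrt\gamma\|c\|=\Op(\|x\|)$.

\emph{Step 1: the part $z$ cannot hedge.} The law of $(L,H)$ is invariant under joint rotations that fix $e$. Given the data, the law of $H$ is therefore invariant under rotations that fix $e$ and the columns of $\wh L$. As $z$ is a function of the data,
\[
\E(\|H^\top z\|^2\mid\text{data})\le\|z\|^2\,\frac{\E(\|H\|_F^2\mid\text{data})}{N-r-1}.
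\]
Since $\E\|H\|_F^2\le\gamma\tr\Phi^{-1}$, we get $L^\top z=-H^\top z=\Op(T^{-1/2})\|x\|$. With \eqref{gram}, this yields
\begin{equation}\label{expo}
p=a-Mc-M^{1/2}\Xi c+\op(\|x\|),\qquad p-\wh p=\gamma c+\op(\gamma\|c\|+\|x\|).
\end{equation}
Let $d=(I+M)^{-1}M^{1/2}\Xi c$ and $\wt c=c+d$. Then $\|d\|+\|M^{1/2}d\|=\op(\|c\|)$ and $Md=M^{1/2}\Xi c-d$. The second relation in \eqref{expo} gives $\gamma\|c\|=\Op(\|p\|+\|\wh p\|+\|x\|)$. Since $\theta$ is bounded, it follows that
\[
p=a-M\wt c+\op(\ell(x)^{1/2}),\qquad
\sqrt\theta\,\wh p=\sqrt\theta\,\{a-(M+\gamma I)\wt c\}+\op(\ell(x)^{1/2}).
\]
Also $\|y\|^2=\{1+\op(1)\}\{1+\wt c^\top(M+\gamma I)\wt c\}$.

\emph{Step 2: the idiosyncratic cost.} The matrix $TW$ is standard Wishart with $T-r$ degrees of freedom, and is independent of $\wh L$. Lemma \ref{res}(c), with $A=I$ and $\Pi$ the projector on $\spn(e,\wh L)$, gives $y^\top(I+\theta W)^{-1}y=\{1/k+\op(1)\}\|y\|^2$. By the Cauchy--Schwarz inequality,
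\[
x^\top(I+\theta W)x\ge\frac{(y^\top x)^2}{y^\top(I+\theta W)^{-1}y}=\{k+\op(1)\}\|y\|^2 .
\]
Substituting both steps in \eqref{split},
\[
\{1+\op(1)\}\ell(x)\ge k+\sum_j\Big[k(\mu_j+\gamma)\wt c_j^2+(a_j-\mu_j\wt c_j)^2+\theta\{a_j-(\mu_j+\gamma)\wt c_j\}^2\Big].
\]
The $j$th bracket is at least $a_j^2\psi_\theta(\mu_j)$. \qed

\subsection{Proof of Theorem \ref{zvp}}

Take $n=T$ and $J=\emptyset$ in Lemma \ref{core}. The normalized solution of \eqref{foc} is then the ridge portfolio $\omega_\theta\propto(\wh\Omega+\theta S)^{-1}\one$. Since $\psi_\theta\le\psi_\infty$, Assumption \ref{A2} holds for every finite sequence $\theta_T\to\infty$. By \eqref{qj} and \eqref{cont}, every such sequence satisfies
\begin{equation}\label{ridge}
\Loss_{\theta_T}(\omega_{\theta_T})/\Psi(\infty)\pto1 .
\end{equation}

Now fix the data and let $\theta\to\infty$. If $\one\notin\spn(R)$, then $\wt\omega$ exists. Diagonalizing $\wh\Omega^{-1/2}S\wh\Omega^{-1/2}$ shows that $\omega_\theta=\wt\omega+O(1/\theta)$, as in Proposition 1 of CDSZ. Hence $\Loss_\theta(\omega_\theta)\to\V(\wt\omega)$. If $\one\in\spn(R)$, then $\wh\V$ is bounded away from zero on $\Delta_N$, so $\Loss_\theta(\omega_\theta)\to\infty$.

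Choose a non-random $\theta_T\ge T$ so large that the following holds outside an event of probability $1/T$. In the first case the loss is within a factor $1\pm1/T$ of $\V(\wt\omega)$, and in the second it exceeds $2\Psi(\infty)$. Both claims then follow from \eqref{ridge}. \qed

\subsection{Proof of Theorem \ref{hhp}}

Let the columns of $D$ be an orthonormal basis of $\Omega^{1/2}\mathcal W$, and let $F_2,Z_2$ hold the last $h$ columns of $F,Z$. There are at most $\bar r+1$ columns in $D$, and $Z_2$ is independent of $(D,F)$. Conditional variances and Assumption \ref{A1}(ii) give
\[
D^\top Z_2Z_2^\top D/h=I+\op(1),\qquad D^\top Z_2F_2^\top/h=\op(1),\qquad F_2F_2^\top/h=I+\op(1).
\]
So $\omega^\top S_2\omega=\{1+\op(1)\}\V(\omega)$ uniformly on $\mathcal W$. We have $S=(nS_1+hS_2)/T$ and $\theta h/T\to0$. Therefore both $\Loss_\theta(\omega)$ and the objective of Step 3 equal $\{1+\op(1)\}v_0\ell(x)$, uniformly on $\mathcal W$.

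Pass to a subsequence on which $\lambda_{B,r}/\sqrt\gamma$ and all $\mu_j/\sqrt\gamma$ converge in $[0,\infty]$. Let
\[
J=\{j:\ \max(\mu_j,\lambda_{B,r})/\sqrt\gamma\to\infty\},
\]
and take $\wh P$ from Lemma \ref{pca}(b). The hypotheses of Lemma \ref{core} hold. The range of $Y\wh P$ lies in $\spn(\xi_1,\dots,\xi_{\bar r})$, so every solution of \eqref{foc} corresponds to a vector in $\mathcal W$. Comparing $\check\omega_\theta$ with the normalized solution gives
\[
\Loss_\theta(\check\omega_\theta)\le\{1+\op(1)\}\Big\{\Psi(\theta)+v_0\sum_{j\notin J}a_j^2\psi_\theta(\mu_j)\frac{\mu_j^2}{\gamma}\Big\}.
\]
For $j\notin J$, the ratio $\mu_j^2/\gamma$ is bounded, which proves (i). Under the hypothesis of (ii) it tends to zero, which proves (ii).

For (iii), only the terms with $\mu_j\asymp\sqrt\gamma$ need attention. For these, the coefficient of $v_0a_j^2$ in the sum in \eqref{P0} is bounded away from zero. Hence $v_0a_j^2=O\{\Psi(0)-\V^*\}=o(\V^*)$, and $\psi_0\le1$. The last claim follows from \eqref{suff}. \qed

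\subsection{Proof of Proposition \ref{window}}

Keep the notation of the proof of Theorem \ref{lower}, with $C=e+L$, and let $X_\perp=(I-ee^\top)X$. Then $\wh L=X_\perp U/\Phi$ and $\|X_\perp U\|^2\pto2$. By \eqref{expo} and $\wh L^\top x=-\|\wh L\|^2c$,
\[
L^\top x=\tfrac12x^\top X_\perp U+\op(\|x\|).
\]
Since $\|C\|^2=2$, Gaussian conditioning gives $U=\bar U+g/\sqrt{3T}$. Here $\bar U=X^\top C/3$, and $g\sim N(0,I_T)$ is independent of $(C,X)$, hence of $x$. We have $\|X_\perp\|=\Op(1)$ and $\|X_\perp\|_F^2/T\pto1$. It follows that $x^\top X_\perp(U-\bar U)=\op(\|x\|)$ and $\|X_\perp\bar U\|^2\pto2-\frac13$. So $|L^\top x|\le\sqrt{5/12}\,\|x-e\|+\op(\|x\|)$, and
\[
\{1+\op(1)\}\,\V(\omega)/v_0\ge\min_t\big\{1+t^2+(1-t\sqrt{5/12})^2\big\}=\tfrac{29}{17}.
\]
Finally, $\psi_0(1)=2/3$ when $\gamma=1$. \qed

\subsection{Proof of Proposition \ref{poet}}

Use Lemma \ref{pca}(b) with $\bar r=r$. The residual covariance matrix is $Y\wh P^\perp Y^\top$. Row $i$ of $Y$, written as a column, is $UB_i+E_i$, where $B_i$ and $E_i$ are the rows of $B$ and $E$. Put $\eta=\sqrt{(\log N)/T}$. Bernstein's inequality, sub-Gaussian tails and a union bound give
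\[
\max_{i,j}|E_i^\top E_j-\Omega_{ij}|+\max_i\|P_UE_i\|=\Op(\eta).
\]
By Lemma \ref{pca}(b), uniformly in $i$,
\[
\|\wh P^\perp UB_i\|\le\|BU^\top\wh P^\perp\|\,(P_B)_{ii}^{1/2}=\Op(\eta).
\]
The projectors $\wh P$ and $P_U$ have equal rank, so $\|\wh P-P_U\|^2=\|\wh P^\perp P_U\|^2=\Op(\sqrt\gamma/\lambda_{B,r})$. Hence $\max_i\|\wh PE_i\|^2=\Op(\eta^2+\sqrt\gamma/\lambda_{B,r})$.

Expanding $(UB_i+E_i)^\top\wh P^\perp(UB_j+E_j)$ now shows that the largest entry of $Y\wh P^\perp Y^\top-\Omega$ is $\Op(\eta+\sqrt\gamma/\lambda_{B,r})=\op(\tau)$. With probability tending to one, thresholding then preserves the zeros of $\Omega$ and leaves errors of at most $2\tau$ elsewhere. The row-sum bound gives $\eps\le2m_N\tau$. \qed

\subsection{Proof of Corollary \ref{sharp}}

The angle condition gives $\|a\|^2\asymp\lambda$ and $\mu_j\asymp\lambda$ for all $j$. So $\V^*\asymp v_0$, and \eqref{orders} follows from \eqref{P0} and \eqref{Pinf}. The first expression in \eqref{orders} tends to zero exactly when $\lambda\gg\gamma$. The second does so exactly when $\gamma\to\infty$ and $\lambda\gg\gamma^2$. Theorem \ref{lower} gives necessity in (i) and (ii). Theorems \ref{zvp} and \ref{hhp} with $\wh\Omega=\Omega$ give sufficiency, because they apply to every sequence of loadings $B_O$.

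In case (iii), $\Psi(\infty)/\V^*\asymp\gamma^2/\lambda\to\infty$. For fixed $\theta>0$, \eqref{psi} gives $\Psi(\theta)/\Psi(\infty)\to\theta/(1+\theta)$. An optimal rule has $\V(\omega)=\op(\Psi(\infty))$, so Theorem \ref{lower} yields
\[
\wh\V(\omega)\ge\{(1+\theta)^{-1}-\op(1)\}\Psi(\infty).
\]
Since $\theta>0$ is arbitrary, the claim follows. \qed

\end{document}
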